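# A short proof of the existence and classification of symplectic DQ-algebroids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bressler and Rojas proved that every $\mu_2$-gerbe on a symplectic manifold has a canonical quantization, and that symplectic DQ-algebroids are classified by $\mathbb C[[t]]^\times$-gerbes. We prove both statements in one step. To a DQ-algebroid we attach two gerbes, without making any choice. A central unit $c(t)$ acts on the first through $c(0)$ and on the second through $t\partial_t\log c$. These two quantities determine $c$, and both theorems follow by descent.

## 1. Introduction

### Setting and statement

We work in the generality of [BR]. Let $X$ be a smooth manifold and $\mathcal P\subset TX\otimes\mathbb C$ a subbundle. Assume that $\mathcal P\cap\overline{\mathcal P}$ is a subbundle and that $\mathcal P$ and $\mathcal P+\overline{\mathcal P}$ are involutive. Let $\mathcal O$ be the sheaf of complex smooth functions annihilated by $\mathcal P$. This includes the smooth and the holomorphic case. Fix a nondegenerate Poisson bracket on $\mathcal O$, with symplectic form $\omega$.

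Put
$$R=\mathbb C[[t]],\qquad G_+=1+tR,\qquad G=R^\times=\mathbb C^\times\times G_+,$$
and regard these as constant sheaves.

A *star product* is an associative unital $R$-bilinear product $f*g=fg+\sum_{k\ge1}t^kP_k(f,g)$ on $\mathcal O[[t]]$, with $P_k$ bidifferential and $P_1(f,g)-P_1(g,f)=\{f,g\}$. A *DQ-algebra* is a sheaf of $R$-algebras locally isomorphic to a star product. A *DQ-algebroid* is an $R$-linear stack $\mathcal C$ in which objects exist locally, any two objects are locally isomorphic, and each $A_L=\mathcal End(L)$ is a DQ-algebra [KS].

Let $\mathfrak{DQ}$ be the 2-stack of DQ-algebroids, $R$-linear equivalences and natural isomorphisms. For an abelian group $H$, let $H[2]$ be the 2-stack of $H$-gerbes. We write $\mathcal Eq$ for stacks of equivalences.

**Theorem.** *The morphism*
$$\chi=(\chi_0,\chi_+):\ \mathfrak{DQ}\longrightarrow \mathbb C^\times[2]\times G_+[2]=G[2]$$
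*defined in §3 is an equivalence. Its component $\chi_0$ is the quasi-classical limit.*

**Corollary** (containing [BR, Theorems 7.1 and 7.2]).

1. *Every $G$-gerbe $S$ has a canonical quantization: a DQ-algebroid $\mathcal C_S$ with an equivalence $\chi(\mathcal C_S)\simeq S$. This pair is unique up to an equivalence, which is unique up to a unique isomorphism. In particular, every $\mu_2$-gerbe has a canonical quantization, whose quasi-classical limit is the induced $\mathbb C^\times$-gerbe.*
2. *Let $\mathcal C_{\rm can}$ be the quantization of the trivial gerbe. Then $\mathcal C\mapsto\mathcal Eq(\mathcal C_{\rm can},\mathcal C)$ is an equivalence $\mathfrak{DQ}\to G[2]$. Thus DQ-algebroids on $X$ are classified by $H^2(X,\mathbb C[[t]]^\times)$.*
3. *Let $\mathfrak{DQ}_0$ be the fibre of $\chi_0$ over the trivial gerbe. Then $(S,\mathcal C)\mapsto S\otimes\mathcal C$ is an equivalence $\mathbb C^\times[2]\times\mathfrak{DQ}_0\to\mathfrak{DQ}$.*

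### Previous proofs

On complex symplectic manifolds, Polesello and Schapira [PS] constructed a canonical quantization, following Kashiwara's work on contact manifolds [Ka]. They use microdifferential operators, quantized contact transformations and an anti-involution. Polesello [Po] classified the algebroids with anti-involution by comparing them with the canonical one. Other approaches use formality [Ko] or Fedosov connections [BGNT1].

The shortest existence proof we know is that of D'Agnolo and Kashiwara [DK, Appendix A], in the holomorphic case. They consider triples consisting of a quantization algebra, an anti-involution and a compatible derivation. They show that these triples form a gerbe, compute its automorphism groups, and convert it into an algebroid. Classification is then a separate step.

In the generality above, the result is due to Bressler and Rojas [BR], who follow Deligne [De]. They construct three auxiliary 2-gerbes: algebroids with a dilation structure, algebroids with a self-duality, and algebroids with both and a compatibility. They compute the automorphisms in each case, identify an obstruction $[\omega]/t$, and remove it by a quotient.

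### What is new

Both ingredients of $\chi$ have known sources. The gerbe $\chi_0$ comes from [BGNT2]. Euler derivations and the logarithmic derivative go back to De Wilde–Lecomte [DL] and Deligne [De], and they also appear in [DK] and [BR]. The pair $(\chi_0,\chi_+)$ is modelled on the two-part characteristic class of a star product, as presented by Gutt and Rawnsley [GR].

The new point is that this pair, defined as a functor on algebroids, is bijective on 2-morphisms. This one fact gives existence, canonicity and classification together. In comparison with [DK] and [BR]:

- No anti-involution or self-duality is used, so there is no compatibility to arrange.
- No 2-category of algebroids with extra structure is introduced, and no obstruction class is computed.
- No reference algebroid is constructed first. The classifying gerbe is intrinsic, and the canonical quantization is characterized by its trivialization.

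The whole global argument is in §§3–4. Section 2 proves the classical local facts that it needs. No lemma of [BR] is used.

### Standard inputs

**Calculus.** By the complex Frobenius theorem [Ni], $X$ has local coordinates $(s,z,w)\in\mathbb R^a\times\mathbb C^b\times\mathbb R^c$ in which $\mathcal O$ consists of the smooth functions of $(s,z)$ that are holomorphic in $z$. Forms and vector fields will be taken in the variables $(s,z)$, with coefficients in $\mathcal O$.

The radial homotopy gives the Poincaré lemma on coordinate balls. Hadamard's lemma shows that every $\mathbb C$-linear derivation of $\mathcal O$ is a vector field. The only $\mathbb C$-algebra automorphism of the sheaf $\mathcal O$ is the identity, because $f(p)$ is the only constant $c$ for which $f-c$ is not invertible at $p$. So every DQ-algebra has a canonical symbol map $\sigma:A\to A/tA=\mathcal O$.

Darboux's lemma gives local functions $x_1,\dots,x_{2n}\in\mathcal O$ whose differentials form a frame and whose brackets $\pi_{ij}=\{x_i,x_j\}$ are constant. This is classical for real or holomorphic $\omega$, and [BR, §A.5] takes it as known in general. We include a proof of the general case in the appendix.

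**Stacks** [Gi, Br]. Every prestack has an associated stack, functorially. Functors between two stacks form a stack. A morphism of $H$-gerbes is an equivalence, and $H$-gerbes are classified by $H^2(X,H)$.

Finally, stacks glue. Suppose we are given linear stacks $\mathcal C_i$ on an open cover, equivalences $F_{ij}:\mathcal C_j\to\mathcal C_i$ on double overlaps, and isomorphisms $a_{ijk}:F_{ij}F_{jk}\Rightarrow F_{ik}$ on triple overlaps. If the two resulting isomorphisms $F_{ij}F_{jk}F_{kl}\Rightarrow F_{il}$ agree, these data come from a linear stack on the union. Its objects are families $L_i\in\mathcal C_i$ with isomorphisms $F_{ij}L_j\to L_i$ compatible with the $a_{ijk}$.

## 2. Local facts

Work on a small coordinate ball $U$ carrying Darboux functions $x_i$. Let $\partial_i$ be the frame dual to $dx_i$. The vector fields $\delta_i=\{x_i,\cdot\}=\sum_j\pi_{ij}\partial_j$ also form a commuting frame, and we apply the Poincaré lemma in this frame. The Moyal product
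$$f\star g=\mathrm{mult}\circ\exp\Big(\frac t2\sum\pi_{ij}\,\partial_i\otimes\partial_j\Big)(f\otimes g)$$
is a star product. It satisfies
$$[x_i,f]_\star=t\,\delta_if,\qquad x_i\star f+f\star x_i=2x_if.\tag{1}$$

**Lemma 1.** *Every star product $*$ is locally isomorphic to the Moyal product.*

*Proof.* We first find $X_i=x_i+O(t)$ with $[X_i,X_j]_*=t\pi_{ij}$, where scalars mean multiples of the unit. Suppose that
$$[X_i,X_j]_*=t\pi_{ij}+t^{k+1}b_{ij}+O(t^{k+2})$$
for some $k\ge1$. This holds for $X_i=x_i$ and $k=1$. The Jacobi identity gives $\delta_ib_{jl}+\delta_jb_{li}+\delta_lb_{ij}=0$. Hence $b_{ij}=\delta_ia_j-\delta_ja_i$ for some $a_i\in\mathcal O(U)$. Replacing $X_i$ by $X_i-t^ka_i$ removes the error at order $k+1$. These corrections converge $t$-adically.

The algebra $(\mathbb C[x,t],\star)$ is the Weyl algebra, presented over $\mathbb C[t]$ by the relations $[x_i,x_j]=t\pi_{ij}$. So $x_i\mapsto X_i$ defines a homomorphism $T$ from it to $(\mathcal O(U)[[t]],*)$. Write $T=\sum t^kT_k$ on $\mathbb C[x]$, where $T_0$ is the inclusion. By (1),
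$$T(x_if)=\tfrac12(X_i*Tf+Tf*X_i)=\Big(x_i+\sum_{l\ge1}t^lB_{il}\Big)Tf$$
for certain differential operators $B_{il}$. Thus $[T_k,x_i]=\sum_{l=1}^kB_{il}T_{k-l}$.

Any linear map $Q:\mathbb C[x]\to\mathcal O(U)$ has a unique, possibly infinite, expansion $\sum c_\alpha\partial^\alpha$. Since $[Q,x_i]=\sum\alpha_ic_\alpha\partial^{\alpha-e_i}$, the map $Q$ has finite order if all the $[Q,x_i]$ do. By induction, each $T_k$ is a differential operator.

Therefore $T$ extends to an $R$-linear automorphism of the sheaf $\mathcal O[[t]]$ on $U$. Each coefficient of $T(f\star g)-Tf*Tg$ is bidifferential and vanishes on polynomials, so it is zero. ∎

Let $A$ be a DQ-algebra. An *Euler derivation* of $A$ is a $\mathbb C$-linear derivation that restricts to $t\partial_t$ on $R$.

The operations $\frac12(ab+ba)$ and $t^{-1}[a,b]$ descend to $A/t^2A$. A *framing* of $A$ is a $\mathbb C$-linear section $\phi:\mathcal O\to A/t^2A$ of $\sigma$ that carries the product and the Poisson bracket of $\mathcal O$ to these two operations, respectively.

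**Lemma 2.** *Let $A$ be a DQ-algebra.*

- **(a)** *The centres of $A$ and $A[t^{-1}]$ are $R$ and $\mathbb C((t))$.*
- **(b)** *Euler derivations exist locally. Every $R$-linear derivation is locally $\operatorname{ad}h$ with $h\in t^{-1}A$.*
- **(c)** *Framings exist locally, and any two are locally conjugate by a unit. A unit $u$ fixes a framing if and only if $\sigma(u)$ is locally constant.*
- **(d)** *Every $R$-algebra automorphism is locally inner.*

*Proof.* By Lemma 1 we may take $A$ to be the Moyal algebra.

(a) This follows from (1).

(b) The operator $t\partial_t+\frac12\sum x_i\partial_i$ is a derivation, because $t\,\partial_i\otimes\partial_j$ has weight zero for it.

Now let $\theta$ be an $R$-linear derivation. Applying it to $[x_i,x_j]=t\pi_{ij}$ gives $\delta_i\theta(x_j)=\delta_j\theta(x_i)$. So there is $g\in A(U)$ with $\theta(x_i)=-\delta_ig=[g/t,x_i]$. Then $\theta'=\theta-\operatorname{ad}(g/t)$ kills every $x_i$. If $\theta'A\subset t^kA$, then $t^{-k}\theta'$ induces a derivation of $\mathcal O$ killing every $x_i$, which must vanish. So $\theta'A\subset t^{k+1}A$. By induction, $\theta'=0$.

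(c) Modulo $t^2$, the two operations on the Moyal algebra are the pointwise product and the Poisson bracket. So the framings are the maps $f\mapsto f+tv(f)$, where $v$ is a vector field preserving the bracket. By the Poincaré lemma, these $v$ are locally the fields $\{g,\cdot\}$. Since $uau^{-1}=a+[u,a]u^{-1}$, conjugation by $u$ adds $\sigma(u)^{-1}\{\sigma(u),\cdot\}$ to $v$. This field vanishes exactly when $\sigma(u)$ is locally constant, and it equals $\{g,\cdot\}$ when $\sigma(u)=e^g$.

(d) By (c), after composing an automorphism $\psi$ with an inner one we may assume that it fixes the framing $f\mapsto f$. Then $\psi\equiv1\pmod{t^2}$, so $t^{-2}\log\psi$ is an $R$-linear derivation. By (b), $\log\psi=\operatorname{ad}(tg)$ with $g\in A$. Hence $\psi$ is conjugation by $\exp_\star(tg)$. ∎

**Lemma 3.** *In each of $\mathfrak{DQ}$ and $G[2]$, objects exist locally and any two are locally equivalent. For equivalences $F,F'$ with the same source and target, the sheaf $\mathcal Isom(F,F')$ is a $G$-torsor.*

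*Proof.* An algebroid with an object $L$ is equivalent to the stack of locally free right $A_L$-modules of rank one. So the first assertion for $\mathfrak{DQ}$ follows from the Moyal product and Lemma 1.

Every object is locally isomorphic to $L$. Hence an isomorphism $F\Rightarrow F'$ is the same as an isomorphism $u:FL\to F'L$ with $uF(a)=F'(a)u$ for all $a\in A_L$. Such a $u$ exists locally by Lemma 2(d). It is unique up to $G$ by Lemma 2(a).

As for $G$-gerbes, they are locally trivial, and any isomorphism $Fs\to F's$ at one object $s$ extends uniquely to a natural isomorphism. ∎

## 3. The two gerbes

Let $\mathcal C$ be a DQ-algebroid. We define two prestacks and let $\chi_0(\mathcal C)$ and $\chi_+(\mathcal C)$ be the associated stacks. Quotients are taken as sheaves.

### The gerbe of framings

An object of $\chi_0(\mathcal C)$ is a pair $(L,\phi)$, where $L\in\mathcal C$ and $\phi$ is a framing of $A_L$. A morphism $(L,\phi)\to(L',\phi')$ is an isomorphism $u:L\to L'$ with $u\phi u^{-1}=\phi'$, taken modulo $1+tA_L$.

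By Lemma 2(c), objects exist locally and the morphism sheaves are $\mathbb C^\times$-torsors. So $\chi_0(\mathcal C)$ is a $\mathbb C^\times$-gerbe. Forgetting $\phi$ identifies the induced $\mathcal O^\times$-gerbe with the classical limit of $\mathcal C$, the gerbe of isomorphisms of $\mathcal C/t\mathcal C$.

This is the quasi-classical limit of [BGNT2, §§6–7], written $\widetilde{\mathrm{gr}^\times}$ in [BR]. There, the connective structure on the classical limit assigns to $L$ the sections $\phi:\mathcal O\to A_L/t^2A_L$ that respect the symmetrized product. The curving measures the failure of $\phi$ to respect the bracket. The associated $\mathbb C^\times$-gerbe consists of the pairs $(L,\phi)$ with zero curving, which are our objects.

### The gerbe of Euler derivations

An object of $\chi_+(\mathcal C)$ is a pair $(L,D)$, where $L\in\mathcal C$ and $D$ is an Euler derivation of $A_L$. We extend $D$ to $A_L[t^{-1}]$.

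A *connection* from $(L,D)$ to $(L',D')$ is a $\mathbb C$-linear endomorphism $\nabla$ of the sheaf $\mathcal Hom(L,L')[t^{-1}]$ such that
$$\nabla(a'ba)=D'(a')\,ba+a'\,\nabla(b)\,a+a'b\,D(a)\qquad(a\in A_L,\ a'\in A_{L'}).$$
Connections compose by the Leibniz rule:
$$(\nabla'\cdot\nabla)(b'b)=\nabla'(b')\,b+b'\,\nabla(b).$$
This is well defined, because $\mathcal Hom(L,L'')=\mathcal Hom(L',L'')\otimes_{A_{L'}}\mathcal Hom(L,L')$ and the right side takes the same value on $(b'a',b)$ and $(b',a'b)$. Composition is associative, and $D$ is the identity of $(L,D)$.

To describe the connections, choose a local isomorphism $u:L\to L'$ and use it to identify $A_{L'}$ with $A_L$. The rule for right multiplication says that
$$\nabla(ua)=u\,(Da+ha),\qquad\text{where } h=u^{-1}\nabla u\in A_L[t^{-1}].\tag{2}$$
The rule for left multiplication then says exactly that $D'-D=\operatorname{ad}h$. Since $D'-D$ is $R$-linear, Lemma 2(a,b) shows that such an $h$ exists locally and is unique up to $\mathbb C((t))$. So connections form a $\mathbb C((t))$-torsor under addition. Adding a scalar to either factor of a composite adds it to the composite.

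We define the morphisms of $\chi_+(\mathcal C)$ to be the connections modulo $\mathbb C[t^{-1}]$. The homomorphism
$$G_+\longrightarrow\mathbb C((t))/\mathbb C[t^{-1}]\cong tR,\qquad c\longmapsto-t\partial_t\log c\tag{3}$$
is bijective, since $t\partial_t$ is invertible on $tR$. Through (3), $\chi_+(\mathcal C)$ is a $G_+$-gerbe.

### Functoriality

An equivalence $F:\mathcal C\to\mathcal C'$ transports framings, derivations and connections. So it induces morphisms of gerbes $\chi_0(F)$ and $\chi_+(F)$.

Let $\eta:F\Rightarrow F'$ be a natural isomorphism. Conjugation by $\eta_L$ carries $F\phi$ to $F'\phi$ and $FD$ to $F'D$. We define:

- $\chi_0(\eta)$ at $(L,\phi)$ to be the class of $\eta_L$;
- $\chi_+(\eta)$ at $(L,D)$ to be the class of the unique connection that kills $\eta_L$. This is (2) with $u=\eta_L$ and $h=0$.

The transformation $\chi_0(\eta)$ is natural because $\eta$ is. For $\chi_+(\eta)$, let $\nabla$ be a connection from $(L,D)$ to $(L',D')$. Both composites in the naturality square act by
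$$\eta_{L'}F(b)=F'(b)\eta_L\ \longmapsto\ \eta_{L'}F(\nabla b)=F'(\nabla b)\eta_L,$$
so they agree.

If $\nabla$ kills $u$ and $\nabla'$ kills $u'$, then $\nabla'\cdot\nabla$ kills $u'u$, and $F\nabla$ kills $Fu$. Hence these assignments respect vertical and horizontal composition. They also commute with restriction. We obtain a morphism of 2-stacks
$$\chi=\chi_0\times\chi_+:\ \mathfrak{DQ}\longrightarrow G[2].$$

**Lemma 4.** *For $c\in G$, the morphism $\chi$ sends the automorphism $c$ of $F$ to the automorphism $c$ of $\chi(F)$.*

*Proof.* The class of $c$ modulo $1+tA_{FL}$ is $c(0)$. By (2), the connection from $(FL,FD)$ to itself that kills $c$ is $FD-(t\partial_tc)/c$. Under (3), this is the element $c/c(0)$ of $G_+$. Thus $\chi(c)=(c(0),\,c/c(0))$, which is $c$. ∎

## 4. Descent

*Proof of the Theorem.* We work over an arbitrary open subset of $X$.

**2-morphisms.** By Lemmas 3 and 4, the map $\mathcal Isom(F,F')\to\mathcal Isom(\chi F,\chi F')$ is an equivariant map of $G$-torsors. So it is an isomorphism.

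**1-morphisms.** By the same lemmas, $\mathcal Eq(\mathcal C,\mathcal C')\to\mathcal Eq(\chi\mathcal C,\chi\mathcal C')$ is a morphism of $G$-gerbes. So it is an equivalence. In particular:

> $(*)$ Given equivalences $e:\chi\mathcal C\to S$ and $e':\chi\mathcal C'\to S$, there are an equivalence $F:\mathcal C\to\mathcal C'$ and an isomorphism $\theta:e'\circ\chi(F)\Rightarrow e$. Between any two such pairs $(F,\theta)$ there is exactly one isomorphism compatible with the $\theta$'s.

**Objects.** Let $S$ be a $G$-gerbe. By Lemma 3 there are an open cover $(U_i)$, DQ-algebroids $\mathcal C_i$ on $U_i$, and equivalences $e_i:\chi\mathcal C_i\to S|_{U_i}$.

On double overlaps, $(*)$ gives pairs $(F_{ij},\theta_{ij})$. On triple overlaps, it gives unique compatible isomorphisms $a_{ijk}:F_{ij}F_{jk}\Rightarrow F_{ik}$. On quadruple overlaps, the two isomorphisms $F_{ij}F_{jk}F_{kl}\Rightarrow F_{il}$ are both compatible with the $\theta$'s, so they are equal.

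Thus the $\mathcal C_i$ glue to an $R$-linear stack $\mathcal C$. It is a DQ-algebroid, since that condition is local. The compatibility of the $a_{ijk}$ with the $\theta_{ij}$ is exactly the cocycle condition for gluing the $e_i$. They glue to an equivalence $\chi\mathcal C\to S$. ∎

*Proof of the Corollary.* (1) Existence is the last step above, and uniqueness is $(*)$. For a $\mu_2$-gerbe, extend the band along $\mu_2\subset\mathbb C^\times\subset G$.

(2) Write $\mathbf 1$ for the trivial gerbe. There are natural equivalences
$$\mathcal Eq(\mathcal C_{\rm can},\mathcal C)\simeq\mathcal Eq(\mathbf 1,\chi\mathcal C)\simeq\chi\mathcal C.$$
So the morphism in (2) is equivalent to $\chi$.

(3) The twist $S\otimes\mathcal C$ has local objects $(s,L)$ and morphism sheaves $\mathcal Hom(s,s')\times^{\mathbb C^\times}\mathcal Hom(L,L')$. The endomorphism algebras are unchanged, and connections commute with $\mathbb C^\times$. The definitions in §3 therefore give natural equivalences
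$$\chi_0(S\otimes\mathcal C)\simeq S\otimes\chi_0(\mathcal C),\qquad\chi_+(S\otimes\mathcal C)\simeq\chi_+(\mathcal C).$$
By the Theorem, $\chi_+$ identifies $\mathfrak{DQ}_0$ with $G_+[2]$. The morphism in (3) becomes the identity of $\mathbb C^\times[2]\times G_+[2]$. ∎

**Remark (agreement with the quantization of [BR]).** This comparison is not used above. A dilation structure in the sense of [BR] assigns to $(L,D)$ a $t^{-1}R$-torsor of lifts $\widetilde D$ of $D$. The lifts lie in an extension of $\mathbb C\,t\partial_t$ by $t^{-1}A_L$. This extension is functorial in $L$, and a unit $v$ acts by $\widetilde D\mapsto\widetilde D-D(v)v^{-1}$.

A connection (2) with $h\in t^{-1}A_L$ transports lifts by $\widetilde D\mapsto u_*(\widetilde D+h)$. Replacing $u$ by $uv$ replaces $h$ by $v^{-1}hv+v^{-1}D(v)$, so this map does not depend on $u$. It respects composition by the Leibniz rule. Modulo $t^{-1}\mathbb C\oplus\mathbb C$, we get a morphism from $\chi_+(\mathcal C)$ to the gerbe of $G_+$-torsors, that is, a trivialization.

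This trivialization is natural, and automorphisms of the dilation structure that lie in $t^{-1}\mathbb C$ act trivially on it. The quantization of a $\mu_2$-gerbe $S$ in [BR, §7.1] carries local dilation structures that glue modulo those automorphisms. So its $\chi_+$ is trivial, while its $\chi_0$ is induced by $S$. It is therefore our $\mathcal C_S$.

## Appendix. Darboux's lemma for general $\mathcal P$

A complex vector field need not have a flow, so Moser's argument does not apply directly. We use the inverse function theorem.

Centre the coordinates $y=(s,z)$ at the given point. Write $\omega=\omega_0+d\beta$, where $\omega_0=\frac12\sum\omega_{ij}\,dy_i\wedge dy_j$ is constant and $\beta=O(|y|^2)$. Pull back by $y\mapsto\varepsilon y$ and divide by $\varepsilon^2$. This preserves $\omega_0$ and makes $\beta$ tend to zero in $C^\infty$ on compact sets as $\varepsilon\to0$. Multiply $\beta$ by a fixed cutoff in $s$, equal to $1$ near $0$. We may then regard $\beta$ as an arbitrarily small form on $(\mathbb R/2\pi\mathbb Z)^a\times\{|z_j|<2\}$.

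Give finite sums of monomials $e^{ik\cdot s}z^l\,dy_I$ the $\ell^1$ norm of their coefficients. This norm is submultiplicative. Let $E$ be the completion of the space of 2-forms $d\gamma$, with $\gamma$ such a finite sum. The Fourier–Taylor coefficients of $\beta$ decay rapidly, so $d\beta$ is a small element of $E$.

The monomials are joint eigenvectors for the Lie derivatives along the fields $\partial/\partial s_j$ and $\sum z_j\,\partial/\partial z_j$. The differential $d$ preserves each joint eigenspace, and vanishes on the one where all eigenvalues are zero. On every other joint eigenspace, choose one of these fields $\xi$ whose eigenvalue $\mu$ has the largest modulus, and put $K=\iota_\xi/\mu$.

Cartan's formula gives $dK\eta=\eta$ for exact $\eta$. On such an eigenspace $|\mu|\ge1$, and differentiating a coefficient multiplies its norm by at most $|\mu|$. So $K$ extends to $E$, and $K\eta$ and its first partial derivatives have norm at most $2\|\eta\|$.

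Define functions $v_i$ by $K\eta=\sum\omega_{ij}v_i\,dy_j$. Then $Q(\eta)=\frac12\sum\omega_{ij}\,dv_i\wedge dv_j$ is a continuous quadratic map $E\to E$, and
$$\tfrac12\sum\omega_{ij}\,d(y_i+v_i)\wedge d(y_j+v_j)=\omega_0+\eta+Q(\eta).$$
By the inverse function theorem, the equation $\eta+Q(\eta)=d\beta$ has a unique small solution, which depends smoothly on $d\beta$.

For regularity we use equivariance, as in Ebin–Marsden [EM]. Translations $\tau$ in $s$ are isometries of $E$ commuting with $K$ and $Q$, so they commute with the solution map. The map $\tau\mapsto\tau^*d\beta$ is smooth. Hence so are $\tau\mapsto\tau^*\eta$ and $\tau\mapsto\tau^*v_i$. The norm dominates the supremum over $|z_j|\le1$. Thus $v_i$ is a smooth function of $s$ with values in the bounded holomorphic functions on the unit polydisc, and so $v_i\in\mathcal O$.

Near the origin, the functions $x_i=y_i+v_i$ satisfy $\omega=\frac12\sum\omega_{ij}\,dx_i\wedge dx_j$. Since $\omega$ is nondegenerate, the $dx_i$ form a frame and the brackets $\{x_i,x_j\}$ are constant. Undoing the rescaling preserves both properties. ∎
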